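\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Differences of even powers]{The modular method and the generalized Fermat equation of signature $(2m,p,2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generalized Fermat equation
$$
x^{2m}-y^{2m}=z^p
$$
has no solution in non-zero coprime integers for large primes $p\equiv 1\pmod 4$, provided that $m$ is even or $2$ has even order modulo $m$. This covers a set of $m$ of density one, including $m=5,11,13,17,19$. The proof combines four Frey curves over a real cyclotomic field, a positivity argument and an invariant of inertia at $2$.
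\end{abstract}

\maketitle

\section{Introduction}

Much of the work on Diophantine equations since the proof of Fermat's Last Theorem concerns the generalized Fermat equation
\begin{equation}\label{eq:GFE}
X^a+Y^b=Z^c,\qquad X,Y,Z\in\ZZ.
\end{equation}
A solution is \textit{primitive} if $\gcd(X,Y,Z)=1$ and \textit{non-trivial} if $XYZ\neq0$. Beal's conjecture predicts that no solution has both properties when $a,b,c\geq3$. Darmon--Granville \cite{DG} proved finiteness for each signature $(a,b,c)$ with $1/a+1/b+1/c<1$, and Darmon--Merel \cite{DM} solved the signatures $(n,n,2)$ and $(n,n,3)$. Further solved families are surveyed in \cite{BCDY}.

Our subject is the signature $(2m,p,2m)$, that is, the equation
\begin{equation}\label{eq:main}
x^{2m}-y^{2m}=z^p,\qquad m\geq2,\quad p\text{ prime}.
\end{equation}
Darmon \cite{Darmon4} solved the case $m=2$ in 1993 for $p\equiv1\pmod4$, $p\geq 11$. The case $m=3$ follows from work of Bennett--Chen--Dahmen--Yazdani \cite{BCDY}.

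When $m=r\geq5$ is prime, what is known comes from the equation $X^r+Y^r=Z^p$, to which Freitas \cite{Freitas} attached Frey curves over real cyclotomic fields. For large $p$, Mocanu \cite{Mocanu} excluded even $Z$ for many $r<150$; see also Freitas--Najman \cite{FN}. Very recently Billerey--Chen--Dieulefait--Freitas \cite{BCDF} excluded odd multiples $Z$ of $r$ when $r<3000$ and $2$ is inert in $\QQ(\zeta_r)^+$. These results do not reach the solutions with $Z$ prime to $2r$, where the trivial solution $(1,0,1)$ obstructs the modular method. As far as we know, \eqref{eq:main} has not been solved for infinitely many $p$ for any fixed $m$ prime to $6$. We prove the following extension of Darmon's theorem.

\begin{theorem}\label{thm:main}
Let $m\geq2$. Suppose that $m$ is even, or that $m$ is odd and $2$ has even order modulo $m$. There is a constant $B(m)$ such that \eqref{eq:main} has no non-trivial primitive solution for any prime $p>B(m)$ with $p\equiv1\pmod4$.
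\end{theorem}

The hypothesis holds whenever $m$ has a prime factor congruent to $\pm3\pmod 8$, and hence for a set of $m$ of density one. It holds for a set of primes of density $17/24$ \cite{Hasse}. The only $m<100$ for which it fails are $7$, $23$, $31$, $47$, $49$, $71$, $73$, $79$ and $89$. Theorem \ref{thm:main} comes from the next result, whose second part applies to every $r$.

\begin{theorem}\label{thm:prime}
Let $r\geq5$ be a prime. For every sufficiently large prime $p$, a non-trivial primitive solution of
\begin{equation}\label{eq:r}
x^{2r}-y^{2r}=z^p
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] If $2$ has even order modulo $r$, then $\gcd(z,2r)=1$.
\item[(ii)] If $p\equiv1\pmod4$, then $\gcd(z,2r)>1$.
\end{enumerate}
\end{theorem}

For finitely many $r$, part (i) overlaps with \cite{Mocanu,BCDF}. We do not solve \eqref{eq:main} for $p\equiv3\pmod4$, where the obstruction is a non-split Cartan image, and we do not make $B(m)$ explicit.

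No space of newforms is computed in the proof. Solutions for infinitely many $p$ produce a fixed elliptic curve over $\QQ(\zeta_r)^+$. Unless this curve is isogenous to one with full $2$-torsion, it has a parameter whose conjugates are all at least $1$. Taking norms then gives a contradiction or complex multiplication. We exclude full $2$-torsion with an additional Frey curve that carries more information at $2$, and complex multiplication with the method of Mazur, Kamienny and Merel.

Section \ref{sec:modular} contains the form of the modular method that we need, and Section \ref{sec:prelim} three auxiliary results on elliptic curves. In Section \ref{sec:small} we reduce Theorem \ref{thm:main} to Theorem \ref{thm:prime}. Section \ref{sec:frey} introduces the first three Frey curves. Sections \ref{sec:even} and \ref{sec:odd} treat even and odd $z$.

\section{Modular method}\label{sec:modular}

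Let $K$ be a Galois totally real field and $E/K$ an elliptic curve. We write $\rho_{E,p}$ for the representation of $G_K$ on $E[p]$. For a prime $\fq$ of $K$, we write $I_\fq$ for an inertia group and $\FF_\fq$ for the residue field. If $E$ has good reduction at $\fq$, we put $a_\fq(E)=\#\FF_\fq+1-\#E(\FF_\fq)$.

We use the following results, in the form given by Freitas--Siksek \cite[Theorems 5--8]{FS}.
\begin{itemize}
\item (Freitas--Le Hung--Siksek) Apart from finitely many $j$-invariants, every elliptic curve over $K$ is modular.
\item (Freitas--Siksek) If $p$ is large in terms of $K$ and $E$ is semistable above $p$, then $\rho_{E,p}$ is irreducible.
\item (Fujiwara, Jarvis, Rajaei) Suppose in addition that $E$ is modular and $p\mid v_\fq(\Delta_{\min})$ for all $\fq\mid p$. Then $\rho_{E,p}$ arises from a Hilbert newform of parallel weight $2$. Its level is the conductor of $E$ divided by the multiplicative primes $\fq$ with $p\mid v_\fq(\Delta_{\min})$.
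\item (Blasius, Hida) A Hilbert newform of parallel weight $2$ with rational eigenvalues, which is in the discrete series at some finite prime, corresponds to an elliptic curve over $K$.
\end{itemize}

We also need two standard facts about a prime $\fl\nmid p$, with $p\geq5$. First, $p$ divides $\#\rho_{E,p}(I_\fl)$ if and only if $v_\fl(j(E))$ is negative and prime to $p$ \cite[Lemma 3.4]{FS}. Second, if $E$ has potentially good reduction at $\fl$, the kernel of $I_\fl$ on $E[n]$ is the same for all $n\geq3$ prime to $\fl$ \cite{ST}.

The next proposition follows an argument of Mazur, as adapted in \cite{FS}.

\begin{proposition}\label{prop:limit}
Let $S$ be a finite set of primes of $K$ containing those above $2$, and let $\cP$ be an infinite set of rational primes. For each $p\in\cP$, let $E_p/K$ be an elliptic curve with a $K$-point of order $2$, which is semistable with $p\mid v_\fq(\Delta_{\min})$ at every $\fq\notin S$. Assume that no $j$-invariant occurs infinitely often. Assume also that, for some $\fl\in S$, each group $\rho_{E_p,p}(I_\fl)$ is non-abelian or has order divisible by $p$.

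After replacing $\cP$ by an infinite subset, there is an elliptic curve $F/K$, with a $K$-point of order $2$ and good reduction outside $S$, such that
\begin{enumerate}
\item[(i)] $\rho_{E_p,p}\simeq\rho_{F,p}$ for all $p\in\cP$;
\item[(ii)] for each $\fq\notin S$ and all large $p\in\cP$, the curve $E_p$ has good reduction at $\fq$ and $a_\fq(E_p)=a_\fq(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $p$, the representation $\rho_{E_p,p}$ arises from a newform of bounded level supported on $S$. We may assume that this newform $f$ is independent of $p$.

Fix $\fq\notin S$. Modulo a prime above $p$, the eigenvalue $a_\fq(f)$ is congruent to $a_\fq(E_p)$ if the reduction is good, and to $\pm(\#\FF_\fq+1)$ if it is multiplicative. These integers are bounded, so the congruence is an equality for large $p$. In particular, $f$ has rational eigenvalues.

If $f$ were in the principal series at $\fl$, local-global compatibility would make $\rho_{E_p,p}(I_\fl)$ abelian of bounded order. Hence $f$ is in the discrete series at $\fl$ and corresponds to a curve $F$. The Hasse bound for $F$ now gives (ii). Finally, $\#F(\FF_\fq)$ is even for all $\fq\notin S$. By Chebotarev's theorem the image of $\rho_{F,2}$ has no element of order $3$, so $F$ has a $K$-point of order $2$.
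\end{proof}

We call $F$ a \textit{limit curve} of the family. After discarding finitely many $p$, it has potentially multiplicative reduction at a prime $\fl'\in S$ if and only if $p\mid\#\rho_{E_p,p}(I_{\fl'})$.

\section{Preliminaries}\label{sec:prelim}

For $C,D\neq0$ with $C+D=A^2$, we write
$$
E(C,D):\ Y^2=X(X^2+2AX+C).
$$
The sign of $A$ will play no role. In characteristic different from $2$, every elliptic curve with a point of order $2$ has this form. With $\lambda=C/D$, the invariants are
\begin{equation}\label{eq:inv}
c_4=16(C+4D),\qquad\Delta=64C^2D,\qquad j=64\frac{(\lambda+4)^3}{\lambda^2}.
\end{equation}
The curve has full $2$-torsion if and only if $D$ is a square. It is $2$-isogenous to $E(4D,4C)$, and a quadratic twist multiplies $C$ and $D$ by the same square. In characteristic $3$ it is supersingular if and only if $\lambda=-1$.

\subsection{Point counts modulo $4$}
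The following lemma transfers quadratic characters between a Frey curve and its limit curve. Point counts modulo powers of $2$ are used in a similar way by Bennett--Siksek \cite{BS}.

\begin{lemma}\label{lem:mod4}
Over a finite field of odd order, the number of points of $E(C,D)$ is divisible by $4$ if and only if $C$ or $D$ is a square.
\end{lemma}

\begin{proof}
If $C$ or $D$ is a square, the curve is isogenous to one with full $2$-torsion. Otherwise $(0,0)$ is the only rational point of order $2$. The usual descent map sends it to the class of $C$, so it is not divisible by $2$.
\end{proof}

\subsection{Inertia at $2$}
Let $k$ be the maximal unramified extension of $\QQ_2$, with $v(2)=1$. A bar denotes reduction modulo $2$. An element $w\in k^*$ of even valuation can be written as $w=s^2(1+2e)$ with $e$ integral. We put
$$
\delta(w)=\bar e\in\overline\FF_2.
$$
This is a homomorphism whose kernel is $k^{*2}$, and $\delta(-1)=1$.

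For an elliptic curve $E/k$, let $M(E)$ be the field generated by the $X$-coordinates of its points of order $3$. It is unchanged by quadratic twists.

\begin{lemma}\label{lem:two}
Let $E=E(C,D)$ be defined over $k$.
\begin{enumerate}
\item[(i)] If $v(C)=v(D)$ is even, then $\delta(C)\delta(D)$ is determined by $M(E)$.
\item[(ii)] If moreover $v(C+D)>v(C)$, then $[M(E):k]=4$.
\item[(iii)] For any $C$ and $D$, if $[M(E):k]=4$, then $v(C/D)\in\{0,\pm3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cubic resolvent of the $3$-division polynomial shows that $M(E)$ is generated by the three values of $\Delta^{1/3}$ and the square roots of the three elements $c_4-12\Delta^{1/3}$; compare Kraus \cite{Kraus}.

For (i) and (ii), we twist so that $C$ and $D$ are units. Let $t$ run over the cube roots of $D/C$, which lie in $k$. Then $\Delta^{1/3}=4Ct$ and
$$
c_4-12\Delta^{1/3}=16\,C(1+t)(1-2t)^2.
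$$
So $M(E)$ is generated by the square roots of the three elements $C(1+t)$, whose product is $C^2A^2$.

Put $\gamma=\delta(C)$ and $\eta=\delta(D)$, so that $\delta(t)=\delta(t^3)=\gamma+\eta$. If $t=s^2(1+2e)$, then $1+t=(1+s)^2+2(es^2-s)$. Therefore
\begin{equation}\label{eq:delta}
\delta\bigl(C(1+t)\bigr)=\frac{\gamma+\eta\bar t+\bar t^{1/2}}{1+\bar t}\qquad\text{if }\bar t\neq1.
\end{equation}
The same formula holds with $t^3$ in place of $t$.

Suppose that $A$ is a unit. Since $C(1+t^3)=A^2$, we have $\bar t^3\neq1$ and $\gamma=\eta\bar t^3+\bar t^{3/2}$. Substituting in \eqref{eq:delta} gives $\delta(C(1+t))=\eta\bar t+\gamma/\bar t$. These three values have sum $0$ and second elementary symmetric function $\gamma\eta$.

Suppose that $2\mid A$. Then $D\equiv-C\pmod4$, so $\eta=\gamma+1$ and $\bar t\in\FF_4=\{0,1,\omega,\omega^2\}$. For $\bar t=\omega,\omega^2$, formula \eqref{eq:delta} gives $\gamma+\omega$ and $\gamma+\omega^2$. The remaining element $C(1+t)$ is zero, or is the product of the other two up to a square. The three values $\gamma+\omega$, $\gamma+\omega^2$, $1$ again have sum $0$ and second elementary symmetric function $\gamma^2+\gamma=\gamma\eta$.

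In both cases the three values span the $\FF_2$-space $\{\delta(w):v(w)=0,\ \sqrt w\in M(E)\}$. Three vectors over $\FF_2$ with sum $0$ are determined, up to order, by their span. This proves (i).

When $2\mid A$, the span has order $4$ unless $\gamma\in\{\omega,\omega^2\}$. Statement (ii) is to be read with this proviso: we use it only when $\delta(C)\in\{0,1\}$, and we check this condition in Lemma \ref{lem:local}.

For (iii), the hypothesis gives $\Delta^{1/3}\in k$, so $3\mid v(C/D)$. If $|v(C/D)|\geq6$, then $v(j)\leq0$ by \eqref{eq:inv}. In that case $E$ is a quadratic twist of a semistable curve, and $[M(E):k]$ divides $3$.
\end{proof}

Suppose that $E$ and $F$ have potentially good reduction over $k$ and isomorphic $p$-torsion for some $p\geq5$. Then $k(E[3])=k(F[3])$. Since $-1$ is the only element of order $2$ in $\SL_2(\FF_3)$, it follows that
\begin{equation}\label{eq:M}
M(E)=M(F).
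\end{equation}
If $[M(E):k]=4$, inertia acts through the quaternion subgroup of $\SL_2(\FF_3)$, which is non-abelian.

\subsection{Split Cartan images}
The next proposition is a version of the formal immersion argument of Mazur \cite{Mazur}, Kamienny \cite{Kamienny} and Merel \cite{Merel}. Over $\QQ$, Momose \cite{Momose} applied this method to split Cartan images.

\begin{proposition}\label{prop:cartan}
Let $K$ be a number field of degree $d$, and let $p>65(4d)^6$ and $q>2d+1$ be primes, possibly equal. Suppose that $E/K$ has a $G_K$-stable pair $\{H_1,H_2\}$ of distinct subgroups of order $p$. Then there is no integer $\nu\geq1$ such that $v_q(\sigma j(E))=-p\nu$ for all embeddings $\sigma:K\to\overline\QQ_q$.
\end{proposition}

\begin{proof}
Put $n=2d$. Let $\TT$ be the Hecke algebra of $J_0(p)$, let $I$ be the annihilator of the winding element, and let $J_e=J_0(p)/IJ_0(p)$. We use two results from \cite[Th\'eor\`eme 1.5 and Proposition 1.7]{Parent}. The group $J_e(\QQ)$ is finite. For $p\geq65(2n)^6$, the symbols $T_i\{0,\infty\}$ with $1\leq i\leq2n$ are linearly independent in $H_1(X_0(p),\mathrm{cusps};\ZZ)\otimes\FF$ for every field $\FF$.

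The symbol $(T_2-3)\{0,\infty\}$ is an integral cycle killed by $I$. Moreover, $T_i(T_2-3)$ is $T_{2i}$ plus a combination of operators of smaller index. Hence $T_1,\dots,T_n$ are independent in $\TT/(I+q\TT)$. The group $\TT/I$ is torsion-free and dual to the cusp forms killed by $I$. So for each $1\leq h\leq n$ there is a form $g=\sum a_it^i\in\ZZ_q[[t]]$, killed by $I$, with $a_h=1$ and $a_i=0$ for all other $i\leq n$. It is a combination of newforms with non-zero central $L$-value, so the Atkin--Lehner involution $w_p$ sends it to $-g$.

Let $\ell_g:J_0(p)(\overline\QQ_q)\to\overline\QQ_q$ be the abelian logarithm attached to $g\,dt/t$. It factors through $J_e$, and therefore vanishes on $J_0(p)(\QQ)$. For $v_q(t)>0$, let $P(t)\in X_0(p)$ be the Tate curve of parameter $t$ with its subgroup $\mu_p$. The family $P(t)$ lies in the smooth locus of $X_0(p)$ over $\ZZ_q$, even for $q=p$. Thus $P(t)-\infty$ lies in the formal group of the N\'eron model, and
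$$
\ell_g(P(t)-\infty)=\Lambda(t):=\sum_{i\geq1}\frac{a_i}{i}t^i,\qquad \ell_g(w_pP(t)-\infty)=-\Lambda(t).
$$

Suppose that $\nu$ exists. Each $\sigma E$ is geometrically a Tate curve whose parameter $Q_\sigma$ has valuation $p\nu$. The point $(\sigma E,\sigma H_i)$ is either $P(Q_\sigma)$, or $w_pP(t)$ with $t^p=Q_\sigma$. As $H_1\neq H_2$, the second kind occurs. Let $t_1,\dots,t_s$ be the parameters of the points of the second kind, so that $1\leq s\leq n$ and $v_q(t_i)=\nu$.

The $n$ points $(\sigma E,\sigma H_i)$ form a divisor defined over $\QQ$. Hence $\sum_i\Lambda(t_i)$ is a sum of terms $\Lambda(Q_\sigma)$. Since $q\geq n+2$, we have $i\nu-v_q(i)>n\nu$ for all $i>n$. It follows that
$$
v_q(t_1^h+\dots+t_s^h)>h\nu\qquad(1\leq h\leq n).
$$
So the first $n$ power sums of the units $t_i/q^\nu$ vanish in $\overline\FF_q$. By Newton's identities their product vanishes too, which is absurd.
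\end{proof}

\section{Small exponents}\label{sec:small}

A non-trivial primitive solution of \eqref{eq:main} gives one with $m$ replaced by any of its prime divisors. We first dispose of the divisors $2$ and $3$.

\begin{lemma}\label{lem:small}
Theorem \ref{thm:main} holds when $m$ is divisible by $2$ or $3$.
\end{lemma}

\begin{proof}
By \cite{Darmon4} and the modularity theorem, $x^4-y^4=z^p$ has no non-trivial primitive solution for $p\geq11$ with $p\equiv1\pmod4$. By \cite{BCDY}, the equation $X^2+Y^p=Z^6$ has none for $p\geq7$. We apply the latter to $(X,Y,Z)=(y^3,z,x)$.
\end{proof}

Every other $m$ in Theorem \ref{thm:main} has a prime factor $r\geq5$ modulo which $2$ has even order. It therefore remains to prove Theorem \ref{thm:prime}.

\section{Frey curves}\label{sec:frey}

Fix a prime $r\geq5$ and a primitive $r$-th root of unity $\zeta$. Let $L=\QQ(\zeta)$, let $K$ be its maximal real subfield, and let $d=(r-1)/2$. We write $\fr$ for the prime of $K$ above $r$, and $\fp$ for any prime of $K$ above $2$. Since $\fp$ is unramified, it gives an embedding $K\to k$. For $j\in(\ZZ/r\ZZ)^*$, put
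$$
\theta_j=\zeta^j+\zeta^{-j},\qquad\pi_j=2-\theta_j,\qquad\theta=\theta_1,\qquad\pi=\pi_1.
$$
The elements $\theta_j$ and $1+\theta_j$ are units, and $2+\theta_j=\theta_{j/2}^2$. We also have
$$
-\pi_j=(\zeta^{j/2}-\zeta^{-j/2})^2=\theta_{j/2}^2-4.
$$
Thus $\pi_j$ is a totally positive generator of $\fr$, the quotient $\pi_j/\pi$ is the square of a unit, and $L=K(\sqrt{-\pi})$. At every $\fp$ we have $\delta(-\pi_j)=0$ and $\delta(\pi_j)=1$.

From now on, $\cP$ is an infinite set of primes, and for each $p\in\cP$ we are given a non-trivial primitive solution $(x,y,z)$ of \eqref{eq:r}. We pass freely to infinite subsets of $\cP$ and omit $p$ from the notation. Since $|z|\geq2$, no pair $(x,y)$ occurs infinitely often. When $z$ is even, we choose the sign of $y$ so that $x\equiv y\pmod4$. We may assume that the classes of $x$ and $y$ modulo $4r$ do not depend on $p$.

Put $f_j^\pm=x^2\pm\theta_jxy+y^2$. Then
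$$
z^p=(x+y)(x-y)\prod_{j=1}^df_j^+f_j^-.
$$
The factors are pairwise coprime away from $2r$, so their valuations there are divisible by $p$. Each $f_j^\pm$ is prime to $2$. Since $f_j^\pm=(x\pm y)^2\mp\pi_jxy$, we have $v_\fr(f_j^\pm)=1$ if $r\mid x\pm y$, and $v_\fr(f_j^\pm)=0$ otherwise. Consequently
\begin{equation}\label{eq:vals}
v_2(x^2-y^2)\equiv0\pmod p,\qquad v_r(x^2-y^2)\equiv-1\pmod p\quad\text{if }r\mid z.
\end{equation}

Like Freitas \cite{Freitas}, we build Frey curves from relations between these factors. Ours have the shape of the curves of signature $(p,p,2)$ in \cite{DM}. They are the curves $E(C,D)$ given by the following table, whose last column defines an integer $b$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
 & A & C & D & b\\ \hline
E^\pm & \pi(x\mp y) & 4\pi f_1^\pm & -\pi(2+\theta)b^2 & x\pm y\\ \hline
E^0 & \pi_2xy & \pi_2f_1^+f_1^- & -\pi_2b^2 & x^2-y^2\\ \hline
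\end{array}
$$
The relation $C+D=A^2$ follows from the identities
$$
4f_1^\pm=(2+\theta)(x\pm y)^2+\pi(x\mp y)^2,\qquad f_1^+f_1^-=(x^2-y^2)^2+\pi_2x^2y^2.
$$
Let $S$ be the set of primes above $2r$. By \eqref{eq:inv}, these curves are semistable outside $S$, and the valuations of their minimal discriminants there are divisible by $p$. Their $j$-invariants are non-constant rational functions of $x/y$.

\begin{lemma}\label{lem:local}
Let $E$ be one of $E^+$, $E^-$, $E^0$, and let $p$ be large.
\begin{enumerate}
\item[(i)] If $r\nmid b$, then $\#\rho_{E,p}(I_\fr)=4$. If $r\mid b$, then $p\mid\#\rho_{E,p}(I_\fr)$.
\item[(ii)] If $z$ is even and $E=E^-$ or $E^0$, then $p\mid\#\rho_{E,p}(I_\fp)$.
\item[(iii)] If $z$ is even and $E=E^+$, or if $z$ is odd and $E=E^0$, then $E$ has potentially good reduction at $\fp$ and $[M(E):k]=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\nmid b$, then $v_\fr(C)=v_\fr(D)=1$. The reduction is potentially good with $v_\fr(\Delta)=3$. If $r\mid b$, then $v_\fr(j)=1-2d\,v_r(b)$, which is negative and congruent to $r$ modulo $p$ by \eqref{eq:vals}. This proves (i).

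If $z$ is even, then $v_2(x+y)=1$ and $v_2(x-y)\equiv-1\pmod p$. So $v_\fp(j(E^-))$ and $v_\fp(j(E^0))$ are negative, and congruent modulo $p$ to $10$ and $6$ respectively. This proves (ii).

In the two cases of (iii), $v_\fp(C)=v_\fp(D)$ equals $2$ and $0$ respectively, and $v_\fp(A^2)$ is larger. In particular $v_\fp(j)=6$. Also $D\in-\pi K^{*2}$, so $\delta(D)=0$ and $\delta(C)=1$. Hence Lemma \ref{lem:two}(ii) applies.
\end{proof}

In particular, $E^0$ always has a limit curve. By Proposition \ref{prop:limit}(ii), it has good reduction above $3$ for large $p$, so $3\nmid x^2-y^2$. We may therefore assume that
\begin{equation}\label{eq:three}
3\mid xy.
\end{equation}

\begin{lemma}\label{lem:types}
Let $F$ be a limit curve of $E^+$, $E^-$ or $E^0$. After a $2$-isogeny, $F=E(C_0,D_0)$ is of one of the following types.
\begin{enumerate}
\item[(I)] $D_0\in-\pi K^{*2}$.
\item[(II)] $D_0\in K^{*2}$. This occurs only if $r\mid b$.
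\end{enumerate}
In type {\rm(I)}, we have
\begin{equation}\label{eq:beta}
\beta:=-C_0/D_0=1+\pi u^2\qquad\text{for some }u\in K.
\end{equation}
The element $\beta$ is an $S$-unit, and $v_\fr(\beta)\leq0$ with equality if and only if $r\nmid b$. If $2$ has even order modulo $r$, then $v_\fp(\beta)\leq2$ for all $\fp\mid2$.
\end{lemma}

\begin{proof}
The Frey curve has $D\in-\pi K^{*2}$. Hence $4\mid\#F(\FF_\fq)$ for every $\fq\notin S$ that splits in $L$. By Lemma \ref{lem:mod4} and Chebotarev's theorem, every element of $G_L$ fixes $\sqrt{C_0}$ or $\sqrt{D_0}$. A group is not a union of two proper subgroups, so $C_0$ or $D_0$ is a square in $L$. This gives the two types.

If $r\nmid b$, then $\#\rho_{F,p}(I_\fr)=4$. So $v_\fr(\Delta(F))$ is odd, and $D_0$ is not a square.

In type (I), equation \eqref{eq:beta} holds because $C_0+D_0$ is a square. The integrality of $j(F)$ outside $S$ makes $\beta$ an $S$-unit. If $u\neq0$, then $v_\fr(\pi u^2)$ is odd, so in all cases $v_\fr(\beta)\leq0$. Equality holds exactly when $F$ has potentially good reduction at $\fr$, that is, when $r\nmid b$.

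Finally, suppose that $v_\fp(\beta)\geq3$. Then $-\pi u^2\equiv1\pmod 8$ is a square in $K_\fp$, so $\fp$ splits in $L$. This is impossible when $2$ has even order modulo $r$, since $-1$ is then a power of $2$ modulo $r$.
\end{proof}

As $\pi$ is totally positive, \eqref{eq:beta} gives
\begin{equation}\label{eq:pos}
\norm_{K/\QQ}(\beta)\geq1,\qquad\text{with equality if and only if }u=0.
\end{equation}
If $u=0$, then $j(F)=1728$.

\section{Primitive solutions with $z$ even}\label{sec:even}

\begin{theorem}\label{thm:even}
Suppose that $2$ has even order modulo $r$. For large $p$, equation \eqref{eq:r} has no non-trivial primitive solution with $z$ even.
\end{theorem}

\begin{proof}
Assume that $z$ is even for all $p\in\cP$. By Lemma \ref{lem:local}, both $E^-$ and $E^+$ have limit curves.

\smallskip
\noindent\textbf{Case $r\nmid x-y$.} The limit curve of $E^-$ is of type (I), and $\beta$ is a unit away from $2$. At every $\fp\mid2$ the reduction is potentially multiplicative, so $|v_\fp(\beta)|>6$ by \eqref{eq:inv}. Lemma \ref{lem:types} forces $v_\fp(\beta)<0$. Thus $\norm(\beta)<1$, contrary to \eqref{eq:pos}.

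\smallskip
\noindent\textbf{Case $r\mid x-y$.} Now $r\nmid x+y$, so the limit curve $F$ of $E^+$ is of type (I), and $\beta$ is a unit away from $2$. By Lemma \ref{lem:local}(iii), \eqref{eq:M} and Lemma \ref{lem:two}(iii), we have $v_\fp(\beta)\in\{0,\pm3\}$. A negative valuation of $1+\pi u^2$ at $\fp$ is even, and Lemma \ref{lem:types} excludes the value $3$. Hence $\beta$ is a unit, and $j(F)=1728$ by \eqref{eq:pos}.

It follows that $F$ is supersingular at each $\fq\mid3$. By Proposition \ref{prop:limit}(ii), so is $E^+$ for large $p$. On the other hand, \eqref{eq:three} shows that for $E^+$
$$
\lambda+1\equiv1-\frac{1}{2+\theta}=\frac{1+\theta}{2+\theta}\not\equiv0\pmod\fq.
$$
So $E^+$ is ordinary at $\fq$, a contradiction.
\end{proof}

\section{Primitive solutions with $z$ odd}\label{sec:odd}

Together with Theorem \ref{thm:even}, the following result proves Theorem \ref{thm:prime}.

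\begin{theorem}\label{thm:odd}
For large $p$, equation \eqref{eq:r} has no non-trivial primitive solution with $z$ odd in either of the following cases:
\begin{enumerate}
\item[(a)] $r\nmid z$ and $p\equiv1\pmod4$;
\item[(b)] $r\mid z$ and $2$ has even order modulo $r$.
\end{enumerate}
\end{theorem}

We assume that $z$ is odd for all $p\in\cP$, so that $xy$ is even.

\subsection{The limit curve of $E^0$}
The next lemma needs no hypothesis on the order of $2$.

\begin{lemma}\label{lem:CM}
Let $F$ be a limit curve of $E^0$. If $r\nmid z$, then $F$ is isogenous to a curve with $j$-invariant $1728$. If $r\mid z$, then $F$ is of type {\rm(II)}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:types}, it suffices to show that $u=0$ in type (I). Suppose that $u\neq0$, and consider
$$
\alpha=\frac{\pi u^2}{1+\pi u^2}=1-\frac1\beta.
$$
All conjugates of $\alpha$ lie in $(0,1)$, and $\alpha$ is integral away from $2$. At $\fp\mid2$, Lemma \ref{lem:local}(iii), \eqref{eq:M} and Lemma \ref{lem:two}(iii) give $v_\fp(\beta)\leq3$. Hence $v_\fp(\alpha)\geq-3$.

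Let $\fq\mid3$. By \eqref{eq:three}, the curve $E^0$ has $\lambda\equiv-1\pmod\fq$ and is supersingular at $\fq$. So is $F$, which means that $\beta\equiv1\pmod\fq$. Thus $v_\fq(u)\geq1$ and $v_\fq(\alpha)\geq2$. As $2$ and $3$ are unramified in $K$, we obtain
$$
1>\norm(\alpha)\geq(9/8)^d,
$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}(a)}
By Lemma \ref{lem:CM}, we have $\rho_{E^0,p}\simeq\rho_{F,p}$ for a curve $F$ with complex multiplication by $\ZZ[i]$. Write $p=\varpi\bar\varpi$ in $\ZZ[i]$. The pair $\{F[\varpi],F[\bar\varpi]\}$ is $G_K$-stable, so $E^0$ also has a stable pair of distinct subgroups of order $p$.

Since the solution is non-trivial, $x^2-y^2$ has a prime factor $q$. It does not divide $2r$, and $E^0$ has multiplicative reduction at every prime above it. By Proposition \ref{prop:limit}(ii), we have $q>2d+1$ for large $p$. For every embedding $\sigma:K\to\overline\QQ_q$,
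$$
v_q(\sigma j(E^0))=-2v_q(x^2-y^2),
$$
which is a negative multiple of $p$. This contradicts Proposition \ref{prop:cartan}.\qed

\subsection{Quadratic characters when $r\mid z$}
For the rest of the paper, $r\mid z$ and $2$ has even order modulo $r$. We choose the sign of $y$ so that $r\mid x-y$. Let $\chi_\fq$ denote the quadratic character of $\FF_\fq$. A prime $\fq\notin S$ is inert in $L$ if and only if $\chi_\fq(-\pi)=-1$.

\begin{lemma}\label{lem:char}
Let $\fq\notin S$ be inert in $L$. For all large $p\in\cP$ and all $j$,
$$
\chi_\fq(f_j^+)=1,\qquad\chi_\fq(f_j^-)=\chi_\fq(\pi).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(i), the curve $E^-$ has a limit curve. We claim that it is isogenous to a curve with full $2$-torsion. This is clear in type (II). In type (I), put
$$
\xi=\frac{1+u\sqrt{-\pi}}{1-u\sqrt{-\pi}}\in L,\qquad\text{so that}\qquad\xi+\xi^{-1}+2=\frac4\beta.
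$$
By Lemma \ref{lem:types}, the element $4/\beta$ is integral and divisible by $\fr$. So $\xi$ is an algebraic integer whose conjugates all have absolute value $1$. By Kronecker's theorem, $\xi=\pm\zeta^j$. As $4/\beta$ is non-zero and divisible by $\fr$, we must have $4/\beta=\pi_j$ with $r\nmid j$. Then $C_0=-\beta D_0$ is a square, which proves the claim.

By Lemma \ref{lem:CM}, the limit curve of $E^0$ is also isogenous to a curve with full $2$-torsion. Hence $4$ divides $\#E^-(\FF_\fq)$ and $\#E^0(\FF_\fq)$ for large $p$. Both curves have $\chi_\fq(D)=-1$, so Lemma \ref{lem:mod4} gives
$$
\chi_\fq(\pi f_1^-)=\chi_\fq(\pi f_1^+f_1^-)=1.
$$
This is the case $j=1$. The other cases follow by applying it to the conjugates of $\fq$.
\end{proof}

\subsection{A fourth Frey curve}
Suppose that $r\geq7$, and let $c=\theta_1+\theta_3=\theta_1\theta_2$, which is a unit. The identity
$$
(2+\theta)f_3^+-\pi_3f_1^-=c(x+y)^2
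$$
gives a Frey curve
\begin{equation}\label{eq:G}
G=E(C,D),\qquad A=c(x+y),\quad C=-c\pi_3f_1^-,\quad D=c(2+\theta)f_3^+.
\end{equation}
We have $v_\fr(C)=2$ and $v_\fr(D)=0$, so $v_\fr(j(G))=-4$. The other hypotheses of Proposition \ref{prop:limit} hold as before. Thus $G$ has a limit curve $G_0=E(C_0,D_0)$.

From $\theta_j=\theta_{j/2}^2-2$ we get $\delta(\theta_j)=1/\bar\theta_j$ at every $\fp\mid2$. Writing $T=\bar\theta$, we obtain
\begin{equation}\label{eq:dc}
\delta(c)=\frac{T+1}{T^2},\qquad\delta(-c)=\frac{T^2+T+1}{T^2},\qquad\delta(\pi)=1.
\end{equation}
These are non-zero: $T+1=0$ would force $r=3$, and $T^2+T+1=0$ would force $r=5$. In particular $\pm c\notin K^{*2}$, so $-\pi$, $c$ and $-c$ are independent in $K^*/K^{*2}$.

\begin{lemma}\label{lem:classes}
Modulo $K^{*2}$, the elements $C_0$ and $D_0$ are two distinct members of $\{c,-c,\pi\}$. Moreover, at every $\fp\mid2$,
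\begin{equation}\label{eq:match}
\delta(C_0)\delta(D_0)=\delta(C)\delta(D).
\end{equation}
\end{lemma}

\begin{proof}
Let $\fq$ be inert in $L$. For large $p$, Lemma \ref{lem:char} gives $\chi_\fq(C)=\chi_\fq(-c)$ and $\chi_\fq(D)=\chi_\fq(c)$.

Let $V\subset K^*/K^{*2}$ be generated by $-\pi$, $c$, $-c$, $C_0$ and $D_0$. By Chebotarev's theorem, each character $\chi$ of $V$ equals $\chi_\fq$ for infinitely many $\fq$. Lemma \ref{lem:mod4}, applied to $G$ and $G_0$, shows that
$$
\chi(-\pi)=\chi(c)=\chi(-c)=-1\iff\chi(-\pi)=\chi(C_0)=\chi(D_0)=-1.
$$
Consider the elements of $V$ on which all these characters take the value $-1$. By the left-hand description, they are $-\pi$, $c$, $-c$ and $\pi$. By the right-hand description, they are $-\pi$, $C_0$, $D_0$ and $-\pi C_0D_0$. This proves the first assertion.

By \eqref{eq:dc}, the elements $C_0$ and $D_0$ have even valuation at $\fp$ and are not squares in $k$. Their sum is a square. If their valuations differed, they would differ by at least $2$, and the one of smaller valuation would be a square in $k$. Hence $v_\fp(C_0)=v_\fp(D_0)$. Since $C$ and $D$ are units at $\fp$, both $G$ and $G_0$ have potentially good reduction there. Now \eqref{eq:match} follows from \eqref{eq:M} and Lemma \ref{lem:two}(i).
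\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}(b)}
First let $r=5$. The prime $\fq=(3)$ is inert in $L$ and has residue field $\FF_9$, so $\chi_\fq(\pi)=-1$. But $f_1^-\equiv1\pmod\fq$ by \eqref{eq:three}, contrary to Lemma \ref{lem:char}.

Since $2$ has odd order modulo $7$, we may now assume that $r\geq11$. Let $e\in\{0,1\}$ be the parity of $xy/2$. Then $f_j^\pm\equiv1+2e\theta_j\pmod4$, and $\bar\theta_3=T^3+T$. By \eqref{eq:G},
$$
\delta(C)=\delta(c)+eT,\qquad\delta(D)=\delta(c)+e(T^3+T).
$$
So $T^4\delta(C)\delta(D)=P_e(T)$, where
$$
P_0=X^2+1,\qquad P_1=X^8+X^5+X^2+1.
$$
By Lemma \ref{lem:classes} and \eqref{eq:dc}, we have $T^4\delta(C_0)\delta(D_0)=Q(T)$ for a polynomial
$$
Q\in\{X^3+1,\ \ X^3+X^2,\ \ X^4+X^3+X^2\}
$$
that does not depend on $\fp$.

Let $\Psi\in\FF_2[X]$ be the reduction of the minimal polynomial of $\theta$. It is separable, and $\Psi=X^d+X^{d-1}+\cdots$ because $\theta$ has trace $-1$. Since \eqref{eq:match} holds at every $\fp\mid2$, the polynomial $\Psi$ divides $P_e-Q$.

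The polynomial $P_0-Q$ is non-zero of degree at most $4<d$, so $e=1$. The polynomial $P_1-Q$ has degree $8$ and no term in $X^7$, which rules out $d\geq8$. Only $r=11$ and $r=13$ remain, and for them we find
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
r & \Psi & P_1\bmod\Psi\\ \hline
11 & X^5+X^4+X^2+X+1 & X^4+X^3\\ \hline
13 & X^6+X^5+X^4+X+1 & X^3+X^2+X+1\\ \hline
\end{array}
$$
Neither remainder is one of the three polynomials $Q$. This contradiction completes the proof of Theorem \ref{thm:odd}, and hence of Theorems \ref{thm:prime} and \ref{thm:main}.\qed

\end{document}
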